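\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Ae}{\textup{\AE}}

\begin{document}

\title{Unique preduals for renormed Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong uniqueness of the predual of $\Lip(X)$ or $\Lip_0(X)$ holds, over an
arbitrary metric space, for a class of norms which includes the standard
ones and the sum norm $\|f\|_\infty + L(f)$. If $X$ lies in a Banach space
with the Radon-Nikod\'ym property, or is complete and has finite Hausdorff
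dimension, then it holds for every equivalent dual norm. In these cases every
Banach space which embeds isomorphically in the Arens-Eells space of $X$ is a
strongly unique predual. For general compact $X$ some condition on the norm
is necessary.
\end{abstract}

\maketitle

\section{Lipschitz norms}

Scalars are real throughout, and $(X,\rho)$ is a metric space. Write $L(f)$
for the Lipschitz number of a function $f: X \to \Rb$. The bounded Lipschitz
functions form the space $\Lip(X)$, whose standard norm is
$\max(L(f),\|f\|_\infty)$. If $X$ has a base point $e$, the Lipschitz
functions vanishing at $e$ form the space $\Lip_0(X)$, whose standard norm is
$L(f)$. Neither space changes when $X$ is completed. Also $\Lip(X)$ is
isometric to $\Lip_0(X^e)$, where $X^e$ is obtained by truncating $\rho$ at
$2$ and adding a base point at distance $1$ from all other points.

The closed span of the point evaluations in $\Lip_0(X)^*$ is the Arens-Eells
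(or Lipschitz-free) space $\Ae(X)$. Its dual is $\Lip_0(X)$, and on bounded
sets the resulting weak* topology is that of pointwise convergence. By a
{\it dual norm} on $\Lip(X)$ or $\Lip_0(X)$ we mean an equivalent norm whose
unit ball is closed under pointwise convergence. These are exactly the duals
of the equivalent norms on the corresponding Arens-Eells space.

For a Banach space $Z$, with unit ball $[Z]_1$, a {\it predual} of $Z^*$ will
be a closed subspace $W \subseteq Z^{**}$ for which the natural map
$Z^* \to W^*$ is a surjective isometry. The predual is {\it unique} if all
such $W$ are isometric, and {\it strongly unique} if $W = Z$ is the only one.
Since one predual cannot properly contain another, strong uniqueness follows
once we know that $W \subseteq Z$ for every $W$.

Weaver proved that $\Lip(X)$, in its standard norm, has a strongly unique
predual \cite[Theorem 2.4]{W}. His argument for certain $\Lip_0$ spaces was
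later withdrawn, and Aliaga, C\'uth and Vico \cite{ACV} have now proved the
result for every $\Lip_0(X)$, again in the standard norm; see also \cite{AV}.
Both proofs use the particular shape of the unit ball. But other norms are in
common use, above all the Banach algebra norm $\|f\|_\infty + L(f)$, and
uniqueness of a predual can be destroyed by renorming.

Two classical conditions on a Banach space give uniqueness in all equivalent
norms: the Radon-Nikod\'ym property (RNP) and property (X) of Godefroy and
Talagrand; see \cite{G}. For complete $X$, the space $\Ae(X)$ has the RNP
only when $X$ is purely $1$-unrectifiable \cite{AGPP}. Property (X) gives
uniqueness in all equivalent norms for separable Arens-Eells spaces which are
$L$-embedded, a route taken in \cite{B2}. However, $\Ae(X)$ is not
$L$-embedded when $X$ is a Banach space of dimension at least two \cite{B1}.

In this paper we prove the following two statements.
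\begin{enumerate}
\item[(A)] Suppose $X$ bi-Lipschitz embeds in a Banach space with the RNP, or
is complete and has finite Hausdorff dimension. Then {\it every} dual norm on
$\Lip(X)$ or $\Lip_0(X)$ has a strongly unique predual (Theorem
\ref{allnorms}).
\item[(B)] Let $X$ be {\it any} metric space. A dual norm on $\Lip(X)$ or
$\Lip_0(X)$ has a strongly unique predual provided $\|f_n\| \to \|f\|$
whenever $f_n \to f$ uniformly and $L(f_n) \to L(f)$ (Theorem
\ref{allspaces}).
\end{enumerate}
Statement (A) covers all doubling metric spaces and all subsets of reflexive
spaces or separable dual spaces, and it passes to subspaces of $\Ae(X)$.
Statement (B) covers the sum norm. It contains the uniqueness theorems of
\cite{W} and \cite{ACV}, neither of which is used in the proof. One cannot
have all norms and all spaces at once (Example \ref{counter}).

\section{Dual spaces}

Fix a Banach space $Z$ and a predual $W$ of $Z^*$. We reserve the term
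``weak*'' for the topology induced on $Z^*$ by $Z$, and call the other one the
$W$-topology. Closed balls are compact for both. This yields two ways of
showing that a $W$-limit is zero. The first is in the spirit of the ball
topology of Godefroy and Kalton \cite{GK}.

\begin{lemma}\label{balls}
Let $H \subseteq Z^*$ be bounded and nonempty, let $H_0$ be weak* dense in
$H$, and let $g \in Z^*$. If every closed ball which contains $H$ also
contains $H_0 + g$, then $g = 0$.
\end{lemma}

\begin{proof}
Let $R(h) = \sup_{k \in H}\|h + k\|$. By weak* lower semicontinuity the
supremum may be taken over $H_0$. The ball of radius $R(h)$ about $-h$
contains $H$, so $R(h + g) \leq R(h)$ for every $h$. Thus $R(ng) \leq R(0)$
for all $n$, which forces $g = 0$.
\end{proof}

The second uses martingales. We will apply it after passing to convex
combinations, an idea related to property (k) of Figiel, Johnson and
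Pe\l czy\'nski \cite{FJP}.

\begin{lemma}\label{martingale}
Let $(f_n)$ be a bounded sequence in $Z^*$. Suppose $T^*f_n \to 0$ almost
everywhere for every bounded operator $T: L^1[0,1] \to Z$. Then $f_n \to 0$
in the $W$-topology.
\end{lemma}

\begin{proof}
Let $M = \sup\|f_n\|$ and let $g$ be a $W$-cluster point of $(f_n)$. We must
show that $g = 0$. For every $n$ and every $v \in [Z]_1$, the pair $(v,g(v))$
belongs to the closed convex hull in $Z \oplus \Rb$ of
$$\{(u,f_k(u)): u \in [Z]_1,\ k \geq n\}.$$
Otherwise some $h \in Z^*$ and $t \in \Rb$ would satisfy
$(h + tg)(v) > \sup_{k \geq n}\|h + tf_k\| \geq \|h + tg\|$.

Fix $v_0 \in [Z]_1$ and $\epsilon > 0$. Regard $v_0$ as a constant function
on $[0,1]$ and let $\Pc_0$ be the trivial partition. Inductively, apply the
preceding paragraph to each value of $v_{n-1}$, and subdivide the intervals of
$\Pc_{n-1}$ in proportion to the convex coefficients. This produces finite
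interval partitions $\Pc_n$, which we may take to have mesh at most $1/n$,
and $\Pc_n$-measurable functions $v_n: [0,1] \to [Z]_1$ and
$k_n: [0,1] \to \{n, n+1, \ldots\}$ such that
$$\|{\mathbb E}(v_n|\Pc_{n-1}) - v_{n-1}\| \leq 2^{-n}\epsilon, \qquad
{\mathbb E}(f_{k_n}(v_n)|\Pc_{n-1}) \geq g(v_{n-1}) - \epsilon.$$
If $a$ is a $\Pc_n$-measurable scalar function, then $Ta = \lim_j \int av_j$
exists and lies within $\epsilon\|a\|_1$ of $\int av_n$. This formula extends
to a contraction $T: L^1[0,1] \to Z$. As $\|\int v_{n-1} - v_0\| \leq
\epsilon$, we have
\begin{align*}
g(v_0) - (M+1)\epsilon \leq \int f_{k_n}(v_n)
&\leq \sum_{I \in \Pc_n} f_{k_n(I)}(T1_I) + M\epsilon\\
&\leq \int \sup_{k \geq n}|T^*f_k| + M\epsilon.
\end{align*}
The last integral tends to $0$. So $g(v_0) \leq (2M+1)\epsilon$ for all $v_0$
and $\epsilon$, and $g = 0$.
\end{proof}

\section{Null sequences}

From here through Proposition \ref{tamenull}, $X$ is complete and pointed,
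$Z$ is a closed subspace of $\Ae(X)$ carrying some equivalent norm, and $W$ is
a predual of $Z^*$. Any Lipschitz function $f$ determines the element
$f - f(e)$ of $\Lip_0(X)$, and by restriction an element of $Z^*$. Thus each
$\phi \in W$ acts on Lipschitz functions. If this action is given by an
element of $\Ae(X)$, then that element annihilates $Z^\perp$, so $\phi \in Z$.

Let $N_r(A) = \{p: \rho(p,A) \leq r\}$, and let
$\tau_s f = (f \wedge s) \vee (-s)$. Both $\tau_s f$ and $f - \tau_s f$ have
Lipschitz number at most $L(f)$. If $f$ vanishes on $A$ and $s > 0$, then
$f - \tau_s f$ vanishes on $N_r(A)$ for some $r > 0$.

Say that a sequence $(f_n)$ is {\it null} if $\sup L(f_n) < \infty$ and
$\|f_n\|_\infty \to 0$. It is {\it concentrated at} a nonempty compact set $K$
if $f_n$ vanishes off $N_{r_n}(K)$ for some $r_n \to 0$. Our first aim is to
show that such sequences detect any failure of strong uniqueness. The
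reduction is modeled on a lemma of Kalton \cite{Ka} and its iteration in
\cite{ANPP}.

\begin{lemma}\label{finite}
Given $\phi \in W$ and $s, \epsilon > 0$, there is a finite set
$A \subseteq X$ containing $e$ such that $|\phi(f)| \leq \epsilon L(f)$
whenever $f$ vanishes on $N_s(A)$.
\end{lemma}

\begin{proof}
For $0 < a \leq \infty$ let $H^a$ be the set of $k: X \to \Rb$ with
$L(k) \leq 1$ and $0 \leq k \leq a$. Suppose a net $(f_\lambda)$ in $H^a$
eventually vanishes on each ball of finite radius at most $a$. We claim that
$\phi(f_\lambda) \to 0$. Let $H_0$ consist of the members of $H^a$ which
vanish off a finite union of such balls. Every $k \in H^a$ is the pointwise
limit of the functions $\max_{p \in F}(k(p) - \rho(\cdot,p))^+ \in H_0$, as
$F$ runs through the finite subsets of $X$. For $k \in H_0$ we eventually have
$k + f_\lambda = k \vee f_\lambda \in H^a$. So Lemma \ref{balls}, applied to
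the images of these sets in $Z^*$, shows that every $W$-cluster point of
$(f_\lambda)$ is zero. This proves the claim.

By the case $a = \infty$ there is $R \geq s$ such that
$|\phi(f)| \leq \epsilon/4$ for every $f \in H^\infty$ vanishing on
$N_R(\{e\})$. By the case $a = s$ there is a finite set $A \ni e$ such that
$|\phi(f)| \leq \epsilon s/(4R)$ for every $f \in H^s$ vanishing on $N_s(A)$.
If $f \in H^\infty$ vanishes on $N_s(A)$, these estimates apply to $(f - R)^+$
and $\frac{s}{R}(f \wedge R)$ respectively, so $|\phi(f)| \leq \epsilon/2$.
For general $f$, take positive and negative parts.
\end{proof}

\begin{prop}\label{reduction}
Suppose $\phi \in W \setminus Z$. Then there is a null sequence $(f_n)$ in
$\Lip_0(X)$, concentrated at some compact set, with $\inf \phi(f_n) > 0$.
\end{prop}

\begin{proof}
By the Krein-Smulian theorem there are $c > 0$ and a net $(h_\lambda)$ in
$[\Lip_0(X)]_1$ which tends to zero pointwise and has
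$\phi(h_\lambda) \geq 3c$. Let $A_n$ be given by Lemma \ref{finite} with
$s = 1/n$ and $\epsilon = 2^{-n-1}c$. Choose $\lambda$ with
$|h_\lambda| \leq 1/n$ on $A_n$ and put $u_n = \tau_{2/n}h_\lambda$. Then
$h_\lambda - u_n$ vanishes on $N_{1/n}(A_n)$, so $(u_n)$ is a null sequence
with $L(u_n) \leq 1$ and $\phi(u_n) \geq 2c$.

Let $\chi_n: X \to [0,1]$ be Lipschitz, equal to $1$ on $N_{1/n}(A_n)$ and to
$0$ off $N_{2/n}(A_n)$. For each $n$ choose $j \geq n$ so large that every
term in the decomposition
$$u_j = \chi_1 \cdots \chi_n u_j +
\sum_{i=1}^n \chi_1 \cdots \chi_{i-1}(1 - \chi_i)u_j$$
has Lipschitz number at most $2$. Let $f_n$ be the first term. The $i$th term
of the sum vanishes on $N_{1/i}(A_i)$, so $\phi(f_n) \geq c$.

Finally, $f_n$ vanishes off the closed set
$C_n = \bigcap_{i \leq n} N_{2/i}(A_i)$. Any sequence $p_n \in C_n$ is totally
bounded, and hence has a cluster point in $K = \bigcap C_n$. So $K$ is compact
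and $\sup_{p \in C_n}\rho(p,K) \to 0$.
\end{proof}

Null sequences can be cut off at almost no cost, a device familiar from
Bourgain's work on spaces of smooth functions \cite{Bo}. Given a null sequence
$(f_n)$ and a nonempty compact set $K$, put
$$f_n^K = \min\big(1, (2 - \rho(\cdot,K)/r_n)^+\big) f_n, \qquad
r_n = \|f_n\|_\infty^{1/2} + 1/n.$$
Then $(f_n^K)$ is null and concentrated at $K$, and $f_n^K = f_n$ on
$N_{r_n}(K)$.

We also need de Leeuw's transform. Let $\hat X$ be the Stone-\v Cech
compactification of the discrete set $\{(p,q) \in X^2: p \neq q\}$, and let
$\hat f \in C(\hat X)$ extend $(f(p) - f(q))/\rho(p,q)$, so that
$\|\hat f\|_\infty = L(f)$. Let $\Delta_K \subseteq \hat X$ be the closed set
of ultrafilters along which $\rho(p,q) + \rho(p,K) \to 0$. Along such an
ultrafilter $p$ and $q$ have a common limit in $K$, and this defines a
continuous map $\pi: \Delta_K \to K$. On $\Delta_K$ we have
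\begin{equation}\label{leibniz}
\widehat{fh} = (f \circ \pi)\hat h + (h \circ \pi)\hat f
\qquad (f,h \in \Lip(X)),
\end{equation}
and there $\hat f$ depends only on the values of $f$ near $K$. Moreover,
\begin{equation}\label{off}
\hat f_n \to 0 \text{ pointwise off } \Delta_K
\text{ if $(f_n)$ is null and concentrated at $K$.}
\end{equation}
Indeed, if $\lim \rho(p,q) > 0$ along the ultrafilter, this follows from
$\|f_n\|_\infty \to 0$. Otherwise $\lim\rho(p,K) = \lim\rho(q,K) > 0$, and
$\hat f_n$ is eventually zero at that point.

\section{Derivations}

The following notion is Weaver's \cite{W2}, except that we allow the
underlying measure space to be larger than the metric space. A
{\it derivation over} $X$ consists of a finite measure space $(S,\nu)$, a
measurable map $\pi: S \to X$, and a linear map $D: \Lip(X) \to L^\infty(\nu)$
such that
\begin{enumerate}
\item[(i)] $\|Df\|_\infty \leq C\,L(f)$ for some $C$, the least of which is
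denoted $\|D\|$;
\item[(ii)] $D(fh) = (f \circ \pi)Dh + (h \circ \pi)Df$;
\item[(iii)] $Df_n \to 0$ weak* for every null sequence $(f_n)$.
\end{enumerate}

Derivations are local: if $f$ vanishes on a closed set $K$ then $Df = 0$
almost everywhere on $\pi^{-1}(K)$. For $f - \tau_{1/n}f$ this follows from
(ii), since that function is unchanged on multiplication by a suitable member
of $\Lip(X)$ vanishing on $K$. It then follows for $f$ by (iii). Lipschitz
functions on $K$ extend to $X$ with the same Lipschitz number and sup norm, so
restricting to $\pi^{-1}(K)$ gives a derivation over $K$ of norm at most
$\|D\|$. If $X$ is compact we can apply this to a countable family of small
balls and obtain
\begin{equation}\label{local}
|Du| \leq \|D\|\,\ell(u) \circ \pi \quad \text{a.e., where} \quad
\ell(u)(p) = \lim_{r \to 0} L(u|_{N_r(\{p\})}).
\end{equation}

\begin{lemma}\label{construct}
Let $K \subseteq X$ be compact, let $\Omega$ be a compact metric space, and
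let $\mu$ be a signed Radon measure on $\Omega \times \hat X$. Suppose
$\int (a \otimes \hat f_n)\, d\mu \to 0$ for every $a \in C(\Omega)$ and every
null sequence $(f_n)$. Restrict $|\mu|$ and $\hat f\mu$ to
$\Omega \times \Delta_K$, and write their images in $S = \Omega \times K$ as
$\nu$ and $(Df)\nu$. Then $D$, with the coordinate projection $S \to K$, is a
derivation over $X$ of norm at most $1$.
\end{lemma}

\begin{proof}
Property (i) is clear and (ii) follows from (\ref{leibniz}). Let $(f_n)$ be
null, $a \in C(\Omega)$ and $\chi \in \Lip(X)$, and put $h_n = (\chi f_n)^K$.
By (\ref{off}) and dominated convergence, and then by (ii),
$$0 = \lim \int (a \otimes \hat h_n)\, d\mu = \lim \int a\,D(\chi f_n)\, d\nu
= \lim \int (a \otimes \chi) Df_n\, d\nu.$$
The functions $a \otimes \chi$ span a dense subspace of $L^1(\nu)$, so (iii)
holds.
\end{proof}

For a single derivation, Mazur's theorem turns the convergence in (iii) into
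almost everywhere convergence of convex combinations. We need combinations
which work for all derivations simultaneously.

\begin{defi}
A compact metric space $K$ is {\it tame} if the following holds. For every
finite positive Borel measure $m$ on $K$ and every null sequence $(f_n)$ on
$K$, there are $g_n \in {\rm conv}\{f_k: k \geq n\}$ and a Borel set $B$ with
$m(K \setminus B) = 0$ such that, for every derivation over $K$, we have
$Dg_n \to 0$ $\nu$-almost everywhere on $\pi^{-1}(B)$.
\end{defi}

No relation between $\nu$ and $m$ is assumed here. Tameness is a bi-Lipschitz
invariant. Also, a compact space which is a countable union of tame compact
sets $K_i$ is tame. To see this, apply the definition on
$K_1, K_2, \ldots$ in turn, each time to the sequence of combinations obtained
at the previous step. By locality, the diagonal sequence and the union of the
sets $B$ do what is required.

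\begin{prop}\label{rnp}
Every compact subset $K$ of a Banach space $V$ with the RNP is tame.
\end{prop}

\begin{proof}
We may assume $V$ is separable and $0 \in K$ is the base point. Call a member
$u$ of the unital algebra of functions on $V$ generated by $V^*$ a
{\it polynomial}, and write $u'(p) \in V^*$ for its derivative at $p$.

First, each $f \in \Lip(K)$ with $L(f) \leq 1$ is a uniform limit of
polynomials satisfying $\|u'\| \leq 2$ on the convex hull of $K$. Given
$\eta > 0$, choose a linear contraction $J: V \to \ell^\infty_d$ with
$\|Jp - Jq\| \geq \|p - q\| - \eta$ for $p,q \in K$. Then
$\psi(z) = \min_{q \in K}(f(q) + \|z - Jq\|)$ has $L(\psi) \leq 1$ and
$|\psi \circ J - f| \leq \eta$ on $K$. Mollify $\psi$, approximate the result
by a polynomial in the $C^1$ norm on a large ball, and compose with $J$.

Second, let $D$ be a derivation over $K$. For $a \in L^1(\nu)$ the functional
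$f \mapsto \int a\,Df\, d\nu$ on $\Lip_0(K)$ is sequentially weak* continuous
by (iii), so it belongs to the separable space $\Ae(K)$. Composing with the
contraction $\Ae(K) \to V$ which takes evaluation at $p$ to $p$, we get a
bounded operator $L^1(\nu) \to V$. By the RNP it has a density
$v \in L^\infty(\nu;V)$. Thus $Du = u(v)$ for $u \in V^*$, and by (ii)
\begin{equation}\label{field}
Du(s) = u'(\pi(s))(v(s)) \quad \text{a.e., for every polynomial } u.
\end{equation}

Now let $m$ and $(f_n)$ be given, with $L(f_n) \leq 1$. Take a dense sequence
$(y_i)$ in $[V]_1$ and associate to each polynomial the element
$Gu = (2^{-i}u'(\cdot)(y_i))_i$ of the Hilbert space $L^2(m;\ell^2)$. For each
$n$, choose polynomials $u_{n,k} \to f_n$ as above. Taking convex combinations
in $k$, we may suppose $Gu_{n,k}$ converges in norm to some $\omega_n$. A
second use of Mazur's theorem gives convex combinations of the tails of
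$(\omega_n)$ which converge in norm to some $\omega$. Form the same
combinations $g_n$ of the $f_n$, and likewise of the $u_{n,k}$. After renaming
and passing to subsequences, we have
$$\|\omega_n - \omega\| \leq 2^{-n}, \qquad
\|u_{n,k}|_K - g_n\|_\infty + \|Gu_{n,k} - \omega_n\| \leq 2^{-n-k}.$$
These bounds are summable. So there is a Borel set $B$ of full $m$-measure at
each point of which $Gu_{n,k} \to \omega$ as $n \to \infty$, uniformly in $k$.

The limit $\omega$ need not vanish, so we subtract it off by setting
$w_{n,k} = u_{n,k} - u_{k,k}$. For $p \in B$ we then have
$$\lim_{n \to \infty}\ \sup_{k \geq n}|w_{n,k}'(p)(y)| = 0,$$
first for $y = y_i$ and then, since $\|w_{n,k}'(p)\| \leq 4$, for all
$y \in V$. On the other hand, for fixed $n$ the sequence
$(w_{n,k} - g_n)_k$ is null on $K$. For any derivation, (iii) and
(\ref{field}) therefore give
$$|Dg_n(s)| \leq \sup_{k \geq n}|w_{n,k}'(\pi(s))(v(s))| \quad \text{a.e.},$$
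and the right side tends to zero on $\pi^{-1}(B)$.
\end{proof}

For spaces of finite dimension we need a substitute for polynomial
approximation. Fix a compact metric space $K$ and a finite positive Borel
measure $m$ on it. Let $\Dc$ be the $L^\infty(m)$-module of derivations with
$(S,\nu,\pi) = (K,m,{\rm id})$, and put
$$Q(f) = \sup\{\|Df\|_{L^1(m)}: D \in \Dc,\ \|D\| \leq 1\}.$$
Results like the next lemma, and dimension bounds like the one used after it,
are known from the theory of curve fragments \cite{S,BES}. We give direct
proofs of the forms we need.

\begin{lemma}\label{approx}
If $L(f) \leq 1$ and $a > 2Q(f)$, then $f$ lies in the uniform closure of
$$U = \Big\{u \in \Lip(K): L(u) \leq 2,\ \int \ell(u)\, dm \leq a\Big\}.$$
\end{lemma}

\begin{proof}
The set $U$ is convex and symmetric and contains the constants. If the lemma
fails, there is a signed measure $\sigma$ on $K$, annihilating the constants,
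with $\int f\, d\sigma > M := \sup_{u \in U}\int u\, d\sigma$.

Write $\Delta = \Delta_K \subseteq \hat K$. For $F \in C(\hat K)$ let $F^*(p)$
be the maximum of $|F|$ on $\pi^{-1}(p)$, or $0$ if that set is empty. This
function is upper semicontinuous, and $(\hat u)^* = \ell(u)$. The functional
$\hat u \mapsto \int u\, d\sigma$ thus has norm $M$ relative to
$\max(a^{-1}\int F^* dm, \frac12\|F\|_\infty)$. By the Hahn-Banach theorem it
is represented by a measure $\mu = \mu_1 + \mu_2$ on $\hat K$ such that, for
some $t \geq 0$,
$$\Big|\int F\, d\mu_1\Big| \leq t\int F^* dm \quad (F \in C(\hat K)), \qquad
ta + 2\|\mu_2\| \leq M.$$
The first inequality implies that $\mu_1$ is carried by $\Delta$ and that
$\pi_*|\mu_1| \leq tm$.

Lemma \ref{construct}, with $\Omega$ a point, gives a derivation $D$ on the
measure space $(K,\nu)$, where $\nu \leq tm + \pi_*(1_\Delta|\mu_2|)$. Choose a
Borel set $A$ with $\nu \leq 2tm$ on $A$ and $\nu \geq 2tm$ off $A$. Then
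$\nu(K \setminus A) \leq 2|\mu_2|(\Delta)$. If $\theta$ is the density of
$1_A\nu$ with respect to $m$, then $\theta D$ is a member of $\Dc$ of norm at
most $2t$. Consequently
\begin{align*}
\int f\, d\sigma &\leq \int_A Df\, d\nu + \nu(K \setminus A) +
|\mu_2|(\hat K \setminus \Delta)\\
&\leq 2t\,Q(f) + 2\|\mu_2\| \leq M,
\end{align*}
a contradiction.
\end{proof}

The next proof uses the following case of a theorem of De Philippis and
Rindler \cite[Corollary 1.12]{DR}. Let $T_1, \ldots, T_d$ be finite
$\Rb^d$-valued measures on $\Rb^d$ with zero divergence, and let $\sigma_0$ be
a finite positive measure which is absolutely continuous with respect to each
$|T_i|$. If the vectors $dT_i/d|T_i|$ span $\Rb^d$ at $\sigma_0$-almost every
point, then $\sigma_0$ is absolutely continuous with respect to Lebesgue
measure.

\begin{prop}\label{dimension}
Every compact metric space $K$ of finite Hausdorff dimension is tame.
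\end{prop}

\begin{proof}
Fix $m$. Suppose $D_1, \ldots, D_d \in \Dc$ and
$h_1, \ldots, h_d \in \Lip(K)$ satisfy $\det(D_ih_j) \neq 0$ on a set of
positive measure. Multiplying by the inverse matrix on a subset $A$ of
positive measure where that inverse is bounded, we can arrange that
\begin{equation}\label{frame}
D_ih_j = \delta_{ij}1_A.
\end{equation}
We claim that $d \leq \dim K$. Let $h = (h_1, \ldots, h_d)$ and
$\sigma = h_*(1_Am)$. The functional
$\psi \mapsto \int D_i(\psi \circ h)\, dm$ on $\Lip_0(\Rb^d)$ is sequentially
weak* continuous, hence weak* continuous. The gradient is a weak* continuous
isometric embedding of $\Lip_0(\Rb^d)$ in $L^\infty(\Rb^d;\Rb^d)$, so this
functional has the form $\psi \mapsto \int \nabla\psi \cdot v_i\, dx$ with
$v_i \in L^1(\Rb^d;\Rb^d)$. By (ii) and (\ref{frame}) we also have
$\int D_i(\psi \circ h)\, dm = \int \partial_i\psi\, d\sigma$ for polynomials
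$\psi$, and hence for all smooth $\psi$. Thus $T_i = e_i\sigma - v_i\, dx$ has
zero divergence, where $e_i$ is the $i$th coordinate vector. The quoted
theorem, applied to the singular part of $\sigma$, shows that this part is
zero. So $h(K)$ has positive Lebesgue measure, which proves the claim.

Within any given set of positive measure, choose such a system with $d \geq 0$
maximal. For all $D \in \Dc$ and $f \in \Lip(K)$ we then have
\begin{equation}\label{expand}
Df = \sum_{i=1}^d (Dh_i)(D_if) \quad \text{a.e.\ on } A,
\end{equation}
since otherwise $D - \sum (Dh_i)D_i$ and $f$ could be added to the system. By
exhaustion, countably many such sets $A$ cover almost all of $K$.

Now let $(f_n)$ be null, with $L(f_n) \leq 1$. By (iii) and Mazur's theorem
there are $g_n \in {\rm conv}\{f_k: k \geq n\}$ such that $D_ig_n \to 0$ in
$L^1(m)$ for each of the countably many derivations $D_i$ just selected. Use
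(\ref{expand}) on finitely many of the sets $A$, and the bound
$|Dg_n| \leq \|D\|$ on the remainder, whose measure can be made as small as we
like. This shows that $Q(g_n) \to 0$. Passing to a subsequence, assume
$2Q(g_n) < 2^{-n}$.

By Lemma \ref{approx}, $g_n$ is the uniform limit of functions $u_{n,k}$ with
$L(u_{n,k}) \leq 2$ and $\int \ell(u_{n,k})\, dm \leq 2^{-n}$. For fixed $n$,
suitable convex combinations of the tails of $(\ell(u_{n,k}))_k$ converge
$m$-almost everywhere. As $\ell$ is convex, we may replace the $u_{n,k}$ by
the corresponding combinations and so assume that the Borel function
$\theta_n = \limsup_k \ell(u_{n,k})$ has $\int \theta_n\, dm \leq 2^{-n}$.
Then $B = \{p: \theta_n(p) \to 0\}$ has full $m$-measure. For an arbitrary
derivation over $K$, (iii) and (\ref{local}) give
$|Dg_n| \leq \|D\|\,\theta_n \circ \pi$ almost everywhere, which completes the
proof.
\end{proof}

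\section{Arbitrary norms}

Lemma \ref{construct} converts an operator from $L^1$ into $\Ae(X)$ into a
derivation. This is what connects tameness with Lemma \ref{martingale}.

\begin{prop}\label{tamenull}
A null sequence which is concentrated at a tame compact set $K \subseteq X$
tends to zero in the $W$-topology.
\end{prop}

\begin{proof}
If not, there are $\phi \in W$, $c > 0$, and such a sequence $(f_n)$ with
$L(f_n) \leq 1$ and $\phi(f_n) \geq c$. Write
$\phi(f) = \int \hat f\, d\lambda$ for a signed Radon measure $\lambda$ on
$\hat X$, and let $m = \pi_*(1_{\Delta_K}|\lambda|)$. Apply the definition of
tameness to $m$ and the restrictions $f_n|_K$. We get a set $B$ and convex
combinations $g_n$ of the $f_n$. These again form a null sequence concentrated
at $K$, with $L(g_n) \leq 1$ and $\phi(g_n) \geq c$. In particular
$m(K) \geq c$, by (\ref{off}).

Choose a compact set $K' \subseteq B$ with $m(K \setminus K') < c$, and let
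$h_n = g_n^{K'}$. We have $\hat h_n = \hat g_n$ on
$\Delta_{K'} = \pi^{-1}(K')$, while $\hat h_n \to 0$ off $\Delta_{K'}$ and
$\hat g_n \to 0$ off $\Delta_K$. Hence
$$\liminf \phi(h_n) \geq c - m(K \setminus K') > 0.$$
We will contradict this by checking that $(h_n)$ satisfies the hypothesis of
Lemma \ref{martingale}.

Let $T: L^1[0,1] \to Z$ be bounded, and regard it as a map into $\Ae(X)$. For
finitely many $a_i \in C[0,1]$ and $u_i \in \Lip_0(X)$,
$$\Big|\sum_i \int_0^1 a_i\,T^*u_i\, dt\Big| \leq
\|T\| \sup_t L\Big(\sum_i a_i(t)u_i\Big) =
\|T\|\,\Big\|\sum_i a_i \otimes \hat u_i\Big\|_\infty.$$
So the Hahn-Banach theorem gives a signed Radon measure $\mu$ on
$[0,1] \times \hat X$ with
$\int (a \otimes \hat u)\, d\mu = \langle Ta, u\rangle$. In other words,
$T^*u\, dt$ is the image of $\hat u\mu$ in $[0,1]$.

Since $Ta \in \Ae(X)$, Lemma \ref{construct} applies to $\mu$ and $K'$. By
locality the resulting $D$ may be viewed as a derivation over $K$, and its
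projection takes values in $K' \subseteq B$. Therefore $Dh_n = Dg_n \to 0$
almost everywhere. Splitting $\mu$ along $\Delta_{K'}$, we obtain
$$\int_0^1 \sup_{k \geq n}|T^*h_k|\, dt \leq \int \sup_{k \geq n}|Dh_k|\, d\nu
+ \int_{[0,1] \times (\hat X \setminus \Delta_{K'})}
\sup_{k \geq n}|\hat h_k|\, d|\mu|.$$
Both terms on the right tend to zero by dominated convergence. So
$T^*h_n \to 0$ almost everywhere, as required.
\end{proof}

\begin{theo}\label{allnorms}
Let $X$ be a complete pointed metric space. Suppose every compact subset of
$X$ is a countable union of compact sets, each of which either has finite
Hausdorff dimension or bi-Lipschitz embeds in a Banach space with the RNP.
Then every Banach space isomorphic to a closed subspace of $\Ae(X)$ is the
strongly unique predual of its dual. Moreover, every dual norm on $\Lip_0(X)$
or $\Lip(X)$ has a strongly unique predual.
\end{theo}

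\begin{proof}
By Propositions \ref{rnp} and \ref{dimension}, and the stability of tameness
under countable unions, every compact subset of $X$ is tame. Propositions
\ref{reduction} and \ref{tamenull} then show that $W \subseteq Z$, for every
renormed closed subspace $Z$ of $\Ae(X)$ and every predual $W$ of $Z^*$. The
statement about $\Lip_0(X)$ is the case $Z = \Ae(X)$. The statement about
$\Lip(X)$ follows because $X^e$ also satisfies the hypothesis.
\end{proof}

In particular, $c_0$ does not embed in any of these Arens-Eells spaces. For
subsets of superreflexive spaces, this consequence was known from the weak
sequential completeness theorems of \cite{KP,ANPP}. The presence of $c_0$ is
also what prevents the theorem from holding for all $X$.

\begin{exam}\label{counter}
By a theorem of Godefroy and Ozawa \cite[Theorem 4]{GO}, if a closed convex
subset $X$ of a separable Banach space $V$ contains $0$ and has dense span,
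then $V$ is isometric to a complemented subspace of $\Ae(X)$. Take the compact
set $X = \{x \in c_0: |x_n| \leq 1/n \text{ for all } n\}$. Then $\Ae(X)$ is
isomorphic to $c_0 \oplus_1 V_0$ for some separable space $V_0$, to which we
give a strictly convex norm.

Let $c$ be the space of convergent sequences. The spaces $c_0 \oplus_1 V_0$
and $c \oplus_1 V_0$ have isometric duals. They are not isometric, since the
extreme points of the unit ball have dense span in the second but not in the
first. So some dual norm on $\Lip_0(X)$ has two nonisometric preduals. The
same is true of $\Lip(X)$, because $\Ae(X^e)$ is isomorphic to
$\Ae(X) \oplus \Rb$.
\end{exam}

We do not know whether a copy of $c_0$ in $\Ae(X)$ is the only obstruction in
general, and our argument does not decide the case $X = L^1[0,1]$. For the
following class the answer is complete.

\begin{coro}
Let $V$ be a Banach space with an unconditional basis. Every dual norm on
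$\Lip_0(V)$ has a unique predual if and only if $c_0$ does not embed in $V$.
\end{coro}

\begin{proof}
If $c_0$ does not embed in $V$, then by James's theorem the basis is boundedly
complete. So $V$ is isomorphic to a separable dual space and has the RNP, and
Theorem \ref{allnorms} applies. If $c_0$ does embed, it is complemented in $V$
by Sobczyk's theorem, and hence in $\Ae(V)$. Now argue as in Example
\ref{counter}.
\end{proof}

\section{Arbitrary metric spaces}

A general metric space has compact subsets which are not tame, but its curves
are always tame. For the usual norms this turns out to be enough.

A Lipschitz function $g$ on $X$ is {\it curve-flat} if
$(g \circ \gamma)' = 0$ almost everywhere on $C$ whenever $C \subset \Rb$ is
compact and $\gamma: C \to X$ is Lipschitz. Here $g \circ \gamma$ is extended
affinely across the gaps of $C$. The next lemma is a variant of the
approximation results for such functions in \cite{AGPP}.

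\begin{lemma}\label{flat}
Let $K \subseteq X$ be compact and let $g$ be curve-flat, with $L(g) \leq 1$.
Then there are functions $h_s$, converging uniformly to $g$ as $s \to 0$, such
that $L(h_s) \leq 1$ and
$$|h_s(p) - h_s(q)| \leq \tfrac12\rho(p,q) \quad \text{whenever }
p,q \in N_s(K) \text{ and } \rho(p,q) \leq s.$$
\end{lemma}

\begin{proof}
Assign the cost $\frac12\rho(p,q)$ to a step from $p$ to $q$ of the kind just
described, and the cost $\rho(p,q)$ to any other step. Let $\rho_s(p,q)$ be
the infimum of the total costs of finite chains joining $p$ and $q$. It
suffices to show that
$$\eta_s = \sup_{p,q}\,(g(p) - g(q) - \rho_s(p,q))$$
tends to zero. For then $h_s(p) = \inf_q (g(q) + \rho_s(p,q))$ satisfies
$g - \eta_s \leq h_s \leq g$ and $|h_s(p) - h_s(q)| \leq \rho_s(p,q)$.

Suppose instead that there are $\eta > 0$, $s_n \to 0$, and chains from $q_n$
to $p_n$ whose $s_n$-cost is less than $g(p_n) - g(q_n) - \eta$. This
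inequality survives the deletion of any point outside $N_{s_n}(K)$, including
an endpoint. So assume the $n$th chain lies in $N_{s_n}(K)$. Its length is at
most twice its cost, so the lengths are bounded.

Parametrize the $n$th chain by arc length, as a nonexpansive map on a finite
set $C_n \subset [0,\infty)$ containing $0$. A subsequence of the graphs
converges in the Hausdorff metric to the graph of a nonexpansive map
$\gamma: C \to K$, where $C$ is compact, with least element $0$ and greatest
element $b$, say. A nondegenerate compact interval in $[0,b] \setminus C$ is
eventually contained in a single step of length greater than $s_n$, and such a
step has full cost. So the lower limit of the costs is at least the Lebesgue
measure $|[0,b] \setminus C|$. But $g$ is curve-flat, so
$$\lim\,(g(p_n) - g(q_n)) = g(\gamma(b)) - g(\gamma(0)) \leq
|[0,b] \setminus C|.$$
This is a contradiction.
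\end{proof}

We will also use a simple remark. Suppose $(f_n)$ is null and the distance
from $\{f_n \neq 0\}$ to $\{k \neq 0\}$ is at least $\delta > 0$ for all $n$.
At any two points less than $\delta$ apart, either $k$ vanishes at both or
$f_n$ does. Hence
\begin{equation}\label{separated}
\limsup L(k + f_n) \leq \max(L(k), \limsup L(f_n)).
\end{equation}

\begin{theo}\label{allspaces}
Let $X$ be any metric space and let $E$ be $\Lip(X)$ or $\Lip_0(X)$. Suppose
$\|\cdot\|$ is a dual norm on $E$ such that
\begin{equation}\label{strict}
f_n \to f \text{ uniformly and } L(f_n) \to L(f)
\quad \Longrightarrow \quad \|f_n\| \to \|f\|.
\end{equation}
Then $(E,\|\cdot\|)$ has a strongly unique predual.
\end{theo}

\begin{proof}
We may assume $X$ is complete. When $E = \Lip_0(X)$ we continue to identify
$f$ with $f - f(e)$. When $E = \Lip(X)$, Propositions \ref{reduction} and
\ref{tamenull} are to be applied to $X^e$, but $L$ always denotes the
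Lipschitz number on $X$.

Let $W$ be a predual of $(E,\|\cdot\|)$. Fix a free ultrafilter on
$\mathbb N$, and for a null sequence $(f_n)$ let $\Lambda(f_n) \in E$ be its
$W$-limit along the ultrafilter. By Proposition \ref{reduction} it suffices to
show that $\Lambda(f_n) = 0$ when $(f_n)$ is concentrated at a compact set.
Since $L$ is lower semicontinuous under uniform convergence, (\ref{strict})
shows that for $h \in E$ and null $(f_n)$,
\begin{equation}\label{test}
\limsup L(h + f_n) \leq L(h) \quad \Longrightarrow \quad
\|h + \Lambda(f_n)\| \leq \|h\|.
\end{equation}

\medskip
{\it Step 1. Let $K$ be compact and of finite Hausdorff dimension. For $r > 0$
let $\chi_r: X \to [0,1]$ be Lipschitz, equal to $0$ on $N_r(K)$ and to $1$
off $N_{2r}(K)$. Then for every null sequence,
$\Lambda(\chi_rf_n) \to \Lambda(f_n)$ boundedly and weak* as $r \to 0$.}

By Propositions \ref{dimension} and \ref{tamenull} we have
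$\Lambda(f_n^K) = 0$. Also, for fixed $r$ we eventually have
$\chi_rf_n^K = 0$. Subtracting $f_n^K$ and rescaling, we may therefore assume
that $f_n$ vanishes on $K$ and $L(f_n) \leq 1$. The functions
$g_r = \Lambda((1 - \chi_r)f_n)$ are bounded in norm, because
$\limsup_n L((1 - \chi_r)f_n) \leq 1$ for each $r$. Let $g$ be a weak* cluster
point of $g_r$ as $r \to 0$.

Let $H$ consist of the functions $k$ which vanish on $K$ and have
$L(k) \leq 1$ and $\|k\|_\infty \leq 1$. Those which vanish on some $N_s(K)$
form a weak* dense subset $H_0$. If $k \in H_0$ and $r$ is small, then by
(\ref{separated}) the norm distance from $k + (1 - \chi_r)f_n$ to $H$ tends to
zero. So any closed ball containing $H$ contains $k + g_r$ for small $r$, and
hence contains $k + g$. Lemma \ref{balls} gives $g = 0$.

\medskip
{\it Step 2. Suppose $(f_n)$ is null and every $f_n$ vanishes on a fixed set
$N_r(K)$. Then $g = \Lambda(f_n)$ satisfies $g(p) - g(q) = o(\rho(p,q))$ as
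$\rho(p,q) \to 0$ with $p,q \in K$.}

We may assume $L(f_n) \leq 1$. If the assertion fails, there are $c > 0$ and
$p_j, q_j \in K$ with $0 < r_j = \rho(p_j,q_j) \to 0$ and
$g(p_j) - g(q_j) \geq cr_j$. Let $b_j = (r_j - \rho(\cdot,p_j))^+$. Then
$L(b_j) = 1$, so $\beta = \limsup\|b_j\|$ is positive and finite. We claim
that
\begin{equation}\label{beta}
\beta L(h) \leq \|h\| \quad \text{for all } h \in E.
\end{equation}
Take $L(h) = 1$ and let $h_j = h - \tau_{\sqrt{r_j}}(h - h(p_j))$. Then
$h_j \to h$ uniformly, $L(h_j) \leq 1$, and $h_j$ is constant on the ball of
radius $\sqrt{r_j}$ about $p_j$. For large $j$ it follows that
$$L(h_j \pm b_j) \leq 1 + \frac{r_j}{\sqrt{r_j} - r_j}.$$
So $\|h_j \pm b_j\| \to \|h\|$ by (\ref{strict}). As
$2\|b_j\| \leq \|h_j + b_j\| + \|h_j - b_j\|$, this proves (\ref{beta}).

For large $j$, (\ref{separated}) and (\ref{test}) give
$\|b_j + g\| \leq \|b_j\|$. But evaluation at $p_j$ and $q_j$ shows that
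$L(b_j + g) \geq 1 + c$. By (\ref{beta}) we get $\beta(1 + c) \leq \beta$,
which is absurd.

\medskip
{\it Step 3. For every null sequence, $g = \Lambda(f_n)$ is curve-flat.}

Let $\gamma: C \to X$ be Lipschitz, with $C \subset \Rb$ compact. The set
$K = \gamma(C)$ has Hausdorff dimension at most $1$. By Steps 1 and 2, $g$ is
the bounded pointwise limit of the functions $u_r = \Lambda(\chi_rf_n)$, and
$(u_r \circ \gamma)' = 0$ almost everywhere on $C$. The affine extensions of
$u_r \circ \gamma$ converge pointwise, with bounded Lipschitz numbers, to that
of $g \circ \gamma$. So their derivatives converge weak* in $L^\infty$, and
$(g \circ \gamma)' = 0$ almost everywhere on $C$.

\medskip
{\it Step 4. If $(f_n)$ is null and concentrated at a compact set $K$, then
$g = \Lambda(f_n)$ is constant.}

Otherwise rescale so that $L(g) = 1$, and take $h_s$ from Lemma \ref{flat}.
Then $L(h_s) \to 1$, so $\|h_s\| \to \|g\|$ by (\ref{strict}). Choose $t > 0$
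with $t\sup L(f_n) \leq \frac14$, and fix $s$ so small that
$L(h_s) \geq \frac34$.

On pairs of points at least $s/2$ apart, the slopes of $f_n$ tend to zero
uniformly. For large $n$, any closer pair on which $f_n$ is not identically
zero lies in $N_s(K)$, and on such a pair $h_s + tf_n$ has slope at most
$\frac34$ in absolute value. Thus $\limsup_n L(h_s + tf_n) \leq L(h_s)$, and
(\ref{test}) gives $\|h_s + tg\| \leq \|h_s\|$. Letting $s \to 0$ and using
weak* lower semicontinuity of the norm, we get $(1 + t)\|g\| \leq \|g\|$, a
contradiction.

\medskip
This finishes the proof for $\Lip_0(X)$. For $\Lip(X)$ we must still show that
the constant $g$ is zero. If every point of $X$ is isolated, then $K$ is
finite and $f_n \to 0$ in norm. Otherwise fix a nonisolated point $p$. By Step
1, applied to $\{p\}$, it is enough to treat sequences which vanish on a fixed
ball $N_r(\{p\})$, and we may assume $L(f_n) \leq 1$. Choose $q$ with
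$0 < \rho(p,q) < r/2$ and let $b = (\rho(p,q) - \rho(\cdot,p))^+$. Adding a
constant does not affect $L$, so (\ref{separated}) and (\ref{test}) give
$\|b + (j+1)g\| \leq \|b + jg\|$ for every $j$. Hence $g = 0$.
\end{proof}

\begin{coro}
Let $X$ be any metric space, and let $\Psi$ be a norm on $\Rb^2$ which is
nondecreasing in each variable on $[0,\infty)^2$. Then $\Lip(X)$ has a
strongly unique predual for the norm $\Psi(\|f\|_\infty, L(f))$. In particular
this holds for the sum norm.
\end{coro}

\begin{thebibliography}{99}

\bibitem{ACV}
R. J. Aliaga, M. C\'uth, and F. Vico, Lipschitz-free spaces are strongly
unique preduals, arXiv:2609.24392.

\bibitem{AGPP}
R. J. Aliaga, C. Gartland, C. Petitjean, and A. Proch\'azka, Purely
1-unrectifiable metric spaces and locally flat Lipschitz functions,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf 375} (2022), 3529--3567.

\bibitem{ANPP}
R. J. Aliaga, C. No\^us, C. Petitjean, and A. Proch\'azka, Compact reduction
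in Lipschitz-free spaces, {\it Studia Math.} {\bf 260} (2021), 341--359.

\bibitem{AV}
R. J. Aliaga and F. Vico, The unique predual problem for Lipschitz spaces,
revisited, arXiv:2609.00970.

\bibitem{BES}
D. Bate, S. Eriksson-Bique, and E. Soultanis, Fragment-wise differentiation
and characterization of Lipschitz differentiability spaces, preprint, 2024.

\bibitem{Bo}
J. Bourgain, On weak completeness of the dual of spaces of analytic and smooth
functions, {\it Bull.\ Soc.\ Math.\ Belg.\ S\'er.\ B} {\bf 35} (1983),
111--118.

\bibitem{B1}
B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a, and
T. Schlumprecht, On the $L$-embeddability of Lipschitz-free spaces in their
biduals, arXiv:2610.08616.

\bibitem{B2}
B. M. Braga, C. Gartland, G. Lancien, E. Perneck\'a, P. Motakis, and
T. Schlumprecht, On complementation and $L$-embedding of Lipschitz-free spaces
in their biduals, arXiv:2610.18608.

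\bibitem{DR}
G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures
and applications, {\it Ann.\ of Math.} {\bf 184} (2016), 1017--1039.

\bibitem{FJP}
T. Figiel, W. B. Johnson, and A. Pe\l czy\'nski, Some approximation properties
of Banach spaces and Banach lattices, {\it Israel J. Math.} {\bf 183} (2011),
199--231.

\bibitem{G}
G. Godefroy, Existence and uniqueness of isometric preduals: a survey,
{\it Contemp.\ Math.} {\bf 85} (1989), 131--193.

\bibitem{GK}
G. Godefroy and N. J. Kalton, The ball topology and its applications,
{\it Contemp.\ Math.} {\bf 85} (1989), 195--237.

\bibitem{GO}
G. Godefroy and N. Ozawa, Free Banach spaces and the approximation properties,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 142} (2014), 1681--1687.

\bibitem{Ka}
N. J. Kalton, Spaces of Lipschitz and H\"older functions and their
applications, {\it Collect.\ Math.} {\bf 55} (2004), 171--217.

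\bibitem{KP}
T. Kochanek and E. Perneck\'a, Lipschitz-free spaces over compact subsets of
superreflexive spaces are weakly sequentially complete, {\it Bull.\ Lond.\
Math.\ Soc.} {\bf 50} (2018), 680--696.

\bibitem{S}
A. Schioppa, Derivations and Alberti representations, {\it Adv.\ Math.}
{\bf 293} (2016), 436--528.

\bibitem{W2}
N. Weaver, Lipschitz algebras and derivations II: exterior differentiation,
{\it J. Funct.\ Anal.} {\bf 178} (2000), 64--112.

\bibitem{W}
N. Weaver, On the unique predual problem for Lipschitz spaces, {\it Math.\
Proc.\ Cambridge Philos.\ Soc.} {\bf 165} (2018), 467--473; corrected version,
arXiv:1611.01812.

\end{thebibliography}

\end{document}
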